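\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gb}{\bar G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ui}{^{(i)}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A pointwise Aronson--B\'enilan estimate for multi-species models]{A pointwise Aronson--B\'enilan estimate for multi-species tumour models with Darcy's and Brinkman's laws}
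\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider tissue growth models in which any number of cell populations, each with its own growth rate, are pushed by a common pressure. The first part of the paper proves a pointwise lower bound on the time derivative of the velocity potential, the counterpart for systems of the Aronson--B\'enilan estimate. Under Darcy's law it holds for every weak solution, in every dimension, uniformly in the stiffness of the pressure law. Under Brinkman's law it holds in every dimension for the incompressible model, and in one dimension uniformly in stiffness and viscosity. No regularity of the composition of the tissue is needed. In the second part we deduce that pressures and free boundaries converge in the Hele-Shaw limit, that the limiting free boundary is $C^{1,\beta}$ except where the empty region has density zero, and that the species with the highest homeostatic pressure displaces all others at a positive speed.
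\end{abstract}

\maketitle

\section{Introduction}

Models of tumour growth that distinguish several cell populations have attracted much attention, but they remain far less well understood than models for a single one. We study the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_t n\ui-\nabla\cdot\big(n\ui\nabla W\big)&=n\ui G\ui(p),\qquad i=1,\dots,N,\\
-\nu\Delta W+W&=p,
\end{aligned}
\right.
\end{equation}
on $\R^d$. The growth rates $G\ui$ are decreasing, and the pressure is generated by the total population,
\begin{equation}\label{eq:law}
p=\frac{k}{k-1}\,n^{k-1},\qquad n=\sum_i n\ui .
\end{equation}
The constant $k\ge2$ is the stiffness and $\nu\geq0$ is the viscosity. For $\nu>0$ the second equation in \eqref{eq:system} is \emph{Brinkman's law}; for $\nu=0$ it reduces to \emph{Darcy's law}, $W=p$. As in \cite{BGHP85,DS20}, it is convenient to use the fractions $r\ui=n\ui/n$. With $\Gb=\sum_i r\ui G\ui(p)$ and $D_t=\partial_t-\nabla W\cdot\nabla$, we have
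\begin{equation}\label{eq:pr}
D_tp=(k-1)\,p\,(\Delta W+\Gb),\qquad D_tr\ui=r\ui\big(G\ui(p)-\Gb\big).
\end{equation}

For one species and $\nu=0$, much of the theory rests on the Aronson--B\'enilan estimate \cite{AB79,PQV14}. It states that $\partial_tp\ge|\nabla p|^2$ up to an error that vanishes as $k\to\infty$. This gives compactness in the incompressible limit, and it is the starting point for the study of the free boundary \cite{CF80,MPQ17,TZ24}. For several species its proof produces the term $\nabla p\cdot\nabla\Gb$, which cannot be controlled since $\Gb$ jumps wherever two populations meet. The known substitutes are integral bounds. They hold under a compatibility condition on the growth rates \cite{GPS19}, in one dimension \cite{BPPS20}, or with a degenerate weight \cite{Jac22}, and the last of these works remarks that a uniform lower bound appears impossible.

For Brinkman's law, the incompressible limit was obtained in \cite{PV15} for one species, and in \cite{DS20,DPSV21} for two. These works bound $\partial_tW$ in $L^1$, with constants that depend on $\nu$. The inviscid limit \cite{DDMS24,DJK25} was reached without such a bound. In \cite{DJK25}, bounds on time derivatives that are uniform in both parameters are described as elusive and likely false.

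We show that a pointwise estimate does hold for systems, once $|\nabla W|^2$ is replaced by $\frac12|\nabla W|^2$. Set
\[
Z:=\partial_tW-\tfrac12|\nabla W|^2,\qquad w:=\Delta W+\Gb .
\]
Bochner's formula gives $D_t\Delta W=\Delta Z+|D^2W|^2$, and $D_t\Gb$ can be read off from \eqref{eq:pr}. Hence
\begin{equation}\label{eq:key}
D_tw=\Delta Z+|D^2W|^2+\Var+\Gb_p\,D_tp,
\end{equation}
where
\[
\Var:=\sum_i r\ui\big(G\ui(p)-\Gb\big)^2\ge0,\qquad \Gb_p:=\sum_i r\ui G\ui_p(p)<0 .
\]
No derivative of the fractions appears in \eqref{eq:key}. With any coefficient other than $\frac12$ in the definition of $Z$, a multiple of $\nabla W\cdot\nabla\Gb$ would remain. Moreover, the heterogeneity of the tissue enters only through the variance of the growth rates, which has the favourable sign, as in Fisher's theorem on natural selection.

Quantities of the form $\partial_tp-\theta|\nabla p|^2$ go back to Li and Yau \cite{LY86} and were used for the porous medium equation in \cite{LNVV09}. The function $Z$ is also the Bernoulli pressure of the potential flow $-\nabla W$, and the role of $|D^2W|^2$ in \eqref{eq:key} is the one it plays in the Taylor sign condition for water waves \cite{Wu99}. To our knowledge, the cancellation in \eqref{eq:key} has not been used for systems before.

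\medskip

The paper is arranged as follows. Section~\ref{sec:main} contains our assumptions and results. The estimate is proved for Darcy's law in Section~\ref{sec:Darcy} and for Brinkman's law in Section~\ref{sec:Brinkman}. In Section~\ref{sec:HS} we apply it to the incompressible limit and its free boundary, and in Section~\ref{sec:exclusion} to the long-time competition between the species. A lemma on the obstacle problem is given in the Appendix.

\section{Preliminaries and Statement of the Main Results}\label{sec:main}

We assume throughout that
\begin{equation}\label{eq:G}
G\ui\in C^1(\R),\qquad G\ui_p\le-\alpha<0,\qquad G\ui(P_i)=0,
\end{equation}
and we order the \emph{homeostatic pressures} so that $P_1\ge P_2\ge\dots\ge P_N>0$. We denote by $M$ and $\Lambda$ the maxima of $|G\ui|$ and $|G\ui_p|$ over $i$ and $[0,P_1]$, and we set
\[
\gamma:=k-1,\qquad \psi(t):=\frac1{\alpha\gamma t^2}.
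\]
The \emph{incompressible Brinkman model}, which we refer to as the case $k=\infty$, is the limit system of \cite{DS20,DPSV21}. It consists of \eqref{eq:system} with $\nu>0$, and with \eqref{eq:law} replaced by
\begin{equation}\label{eq:compl}
n\le1,\qquad p\,(1-n)=0,\qquad p\,\Big(W-p+\nu\sum_i n\ui G\ui(p)\Big)=0 .
\end{equation}
In this case we put $\psi=0$.

By a \emph{solution} we mean non-negative densities $n\ui\in L^\infty_\loc([0,\infty);L^1\cap L^\infty(\R^d))$, weakly continuous in time, which satisfy the equations in the sense of distributions, with $0\le p\le P_1$. The last bound is propagated from the initial data by the maximum principle. If $\nu=0$ we require $\nabla p\in L^2((0,T)\times\R^d)$ for all $T$. If $\nu>0$ we have $W=K\star p$, where $K>0$ is the fundamental solution of $1-\nu\Delta$; recall that $\int K=1$ and $\nabla K\in L^1$. Solutions are constructed in \cite{GPS19,LX21,Dav23,Jac23} for $\nu=0$, and in \cite{DS20,DPSV21,DMS24} for $\nu>0$. Uniqueness is open for $\nu=0$, so we stress that our results apply to every solution.

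\begin{theorem}[Estimate for Darcy's Law]\label{thm:Darcy}
Let $\nu=0$, $d\ge1$ and $2\le k<\infty$. For every solution, $p$ is $C^1$ in $(t,x)$ on the open set $\{t>0,\ p>0\}$, and
\[
\partial_tp\ \ge\ \frac12|\nabla p|^2-\frac1{\alpha(k-1)t^2}
\]
holds pointwise there, and in the sense of distributions on $(0,\infty)\times\R^d$.
\end{theorem}

The bound depends neither on the data, nor on the dimension, nor on the number of species.

\begin{theorem}[Estimate for Brinkman's Law]\label{thm:Brinkman}
Let $\nu>0$.
\begin{enumerate}[(i)]
\item If $k=\infty$ and $d\ge1$, every solution satisfies $\partial_tW\ge\frac12|\nabla W|^2$ in the sense of distributions.
\item If $d=1$ and $2+\nu\Lambda\le k<\infty$, every solution satisfies, almost everywhere,
\[
\partial_tW\ \ge\ \frac12|\partial_xW|^2-\frac1{\alpha(k-1)t^2}.
\]
\end{enumerate}
\end{theorem}

In all three cases $\int_s^t|\partial_tW|\le P_1+2\int_s^t\psi$ at every point of space. In one dimension this is a bound on the time derivative that is uniform in the joint limit $k\to\infty$, $\nu\to0$.

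We shall often integrate such inequalities along curves. Suppose that $Z\ge f$ in the sense of distributions, where $f$ is a bounded continuous function of $t$ and $W$. We take the representative of $W$ that is left-continuous in time. Mollifying in $x$ and using Jensen's inequality, we find for every Lipschitz curve $y$ that
\begin{equation}\label{eq:curve}
\ddt W(t,y(t))\ge f-\tfrac12|\dot y|^2
\end{equation}
in the sense of distributions. On straight lines, the two theorems thus give the Harnack inequality
\begin{equation}\label{eq:Harnack}
W(t,x)\ge W(s,y)-\frac{|x-y|^2}{2(t-s)}-\int_s^t\psi,\qquad 0<s<t .
\end{equation}

Our first application concerns the Hele-Shaw limit. Convergence in Lebesgue and Sobolev norms is known \cite{BPPS20,LX21,Dav23,Jac23}. The following statements on the free boundary were, to our knowledge, available only for one species \cite{MPQ17,CJK23,TZ24}.

\begin{theorem}[Incompressible Limit and Free Boundary]\label{thm:HS}
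Let $\nu=0$, and let $p_k$ be the pressures of a sequence of solutions with $k\to\infty$, whose initial data are supported in a fixed compact set $\cK$. There are a subsequence and a lower semicontinuous function $p$ with the following properties.
\begin{enumerate}[(i)]
\item The function $p$ satisfies \eqref{eq:Harnack} with $\psi=0$; in particular it is non-decreasing in time. For every $x$ and all but countably many $t>0$, we have $p_k(t_k,x_k)\to p(t,x)$ whenever $(t_k,x_k)\to(t,x)$.
\item Define the arrival time $T(x)=\inf\{t>0:p(t,x)>0\}$, and likewise $T_k$. Then $\{p>0\}=\{t>T\}$. For each $t_1>0$, the function $\min(T,t_1)$ is locally H\"older continuous on $\R^d\setminus\cK$, and it is the locally uniform limit of $\min(T_k,t_1)$ there.
\item Let $t>0$ and $x_0\in\partial\{p(t,\cdot)>0\}\setminus\cK$. Either $\{p(t,\cdot)=0\}$ has Lebesgue density zero at $x_0$, or $\partial\{p(t,\cdot)>0\}$ is a $C^{1,\beta}$ hypersurface near $x_0$, for some $\beta>0$.
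\end{enumerate}
\end{theorem}

Our second application is the principle of homeostatic competition proposed in \cite{BRJSP09}, according to which the population with the highest homeostatic pressure takes over. It is observed in the simulations of \cite{DS20}.

\begin{theorem}[Competitive Exclusion]\label{thm:exclusion}
Let $d\ge1$, $N\geq2$ and $P_1>P_2$. Suppose that either $\nu=0$ and $2\le k<\infty$, or $\nu>0$ and $k=\infty$. There is $c>0$, depending only on $d$, $\nu$ and the functions $G\ui$, such that every solution with compactly supported initial data and $n^{(1)}(0)\not\equiv0$ satisfies
\[
\sup_{|x|\le ct}|W(t,x)-P_1|\longrightarrow0,\qquad
\sup_{|y|\le ct}\int_{B_1(y)}n^{(j)}(t,x)\dd x\longrightarrow0\quad(j\ge2),
\]
as $t\to\infty$.
\end{theorem}

For a function $f$ without derivatives, $D_tf$ will stand for the distribution $\partial_tf-\nabla\cdot(f\nabla W)+f\Delta W$. We write $\dot p=D_tp$. Bochner's formula is used in the form
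\begin{equation}\label{eq:Bochner}
\tfrac12\Delta|\nabla W|^2=\nabla\cdot(\Delta W\,\nabla W)-(\Delta W)^2+|D^2W|^2,
\end{equation}
which is valid for $W\in W^{2,2}_\loc$.

\section{The Estimate for Darcy's Law}\label{sec:Darcy}

In this section $\nu=0$, $k$ is fixed, and $\cO=\{t>0,\ p>0\}$. Constants may depend on $k$. We first collect standard properties of the scalar equation $\partial_tn=\Delta n^k+n\Gb$, for which only the bound $|\Gb|\le M$ matters.

\begin{lemma}[Regularity of the Pressure]\label{lem:reg}
Let $0<s<t$ and $\delta>0$. The pressure is continuous for positive times, and $\{p\ge\delta\}\cap([s,t]\times\R^d)$ is compact. Moreover $p\in W^{2,1}_{q,\loc}(\cO)$ for all $q<\infty$, and
\begin{equation}\label{eq:pw2}
\int_s^t\!\!\int_{\{p>0\}}p\,(1+w^2)\dd x\dd\tau<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Bounded solutions of the porous medium equation with a bounded source are uniformly continuous on $[s,t]\times\R^d$, see \cite{DiB83}. Since $p$ is integrable, it tends to zero at infinity. In $\cO$ the equation is locally uniformly parabolic, and the $L^q$-theory \cite{Lie96} gives the stated regularity. In particular, $\nabla p$ is continuous in $\cO$.

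For \eqref{eq:pw2}, start from an earlier time at which $\nabla p\in L^2$. Regularise this datum and the coefficient $\Gb$, and lift the datum by a small constant. The resulting smooth positive solutions converge locally uniformly to $p$, by uniqueness for the scalar equation \cite{Vaz07}. Testing their pressure equation with $-\Delta p$ gives, as in \cite[Section 2]{Jac22},
\[
\ddt\int\frac{|\nabla p|^2}2+\frac23\int p\,|D^2p|^2+\Big(\gamma-\frac23\Big)\int p\,|\Delta p|^2=-\gamma\int p\,\Gb\,\Delta p .
\]
Since $\gamma\ge1$, Young's inequality and lower semicontinuity yield \eqref{eq:pw2}.
\end{proof}

In $\cO$ we therefore have, almost everywhere,
\[
\dot p=\gamma pw,\qquad Z=\gamma pw+\tfrac12|\nabla p|^2 .
\]
We introduce the operator $\cL=\partial_t-\gamma p\,\Delta-2\nabla p\cdot\nabla$.

\begin{lemma}[Equation for $Z$]\label{lem:Z}
The function $Z$ belongs to $W^{2,1}_{q,\loc}(\cO)$ for all $q<\infty$, and
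\begin{equation}\label{eq:LZ}
\cL Z=R:=\frac{\dot p^2}{p}+\gamma p\,\big(|D^2p|^2+\Var+\Gb_p\,\dot p\big).
\end{equation}
\end{lemma}

\begin{proof}
In $\cO$, the functions $1/n$ and $G\ui(p)$ are continuous and belong to $W^{1,q}_\loc$ in space and time. We may thus multiply the equation for $n\ui$ by $G\ui(p)/n$. Summing over $i$ gives $D_t\Gb=\Var+\Gb_p\,\dot p$. Together with \eqref{eq:Bochner}, this proves \eqref{eq:key} in the sense of distributions in $\cO$.

Inserting the expression for $Z$, we can write \eqref{eq:key} as
\[
\partial_tw-\Delta(\gamma pw)=\nabla\cdot F+f,\qquad F,f\in L^2_\loc(\cO).
\]
Denote mollification in $x$ by a subscript $\varepsilon$. Since $p$ is locally Lipschitz in $x$, the commutator $\nabla(pw)_\varepsilon-p\nabla w_\varepsilon$ is bounded in $L^2_\loc$. The local energy estimate for $w_\varepsilon$ then shows that $\nabla w\in L^2_\loc(\cO)$, and hence that $\partial_tw\in L^2H^{-1}$ locally.

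It follows that $Z$ and $\partial_tp$ are locally in $L^2H^1$, which justifies the product rules
\[
D_t(\gamma pw)=\frac{\dot p^2}p+\gamma p\,D_tw,\qquad D_t\tfrac12|\nabla p|^2=\nabla p\cdot\nabla Z .
\]
Adding them and using \eqref{eq:key}, we find that $Z$ is an energy solution of \eqref{eq:LZ}. As $R\in L^q_\loc(\cO)$ for all $q<\infty$, the $L^q$-theory applies once more.
\end{proof}

The maximum principle cannot be applied directly, because nothing is known about $Z$ near the vacuum. We use an $L^1$-argument instead, in which the boundary terms are controlled by \eqref{eq:pw2}.

\begin{proof}[Proof of Theorem~\ref{thm:Darcy}]
By Lemma~\ref{lem:Z}, $Z$ is continuous in $\cO$, so $p\in C^1(\cO)$. Since $Z_-\le\gamma p|w|$, the bound \eqref{eq:pw2} shows that $Z_-(s)$ is integrable on $\{p(s)>0\}$ for almost every $s>0$. Fix such an $s$ and $\varepsilon>0$. For $t\geq s$, set
\[
\phi(t)=\psi(t-s+\varepsilon),\qquad V=(Z+\phi)_- \quad\text{in }\cO,
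\]
and $V=0$ outside $\cO$. Note that $\phi'=-2\sqrt{\alpha\gamma}\,\phi^{3/2}$.

On $\{V>0\}$ we have $-\dot p=\phi+V+\frac12|\nabla p|^2$. Hence, on this set,
\begin{equation}\label{eq:onV}
w<0,\qquad V\le\gamma p|w|,\qquad |\nabla p|^2\le2\gamma p|w| ,
\end{equation}
and also $\dot p^2\ge\phi^2+|\dot p|V$. Using $\Gb_p\le-\alpha$, we obtain
\[
R\ge\frac{\phi^2}p+\alpha\gamma p\,\phi+\gamma|w|V\ge-\phi'+\gamma|w|V .
\]
Kato's inequality now gives $\cL V\le-\gamma|w|V$ in $\cO$.

Let $\omega=\omega_0(p/\delta)$, where $\omega_0$ is smooth and non-decreasing, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. By Lemma~\ref{lem:reg}, $\omega$ is an admissible test function. Denoting by primes the derivatives with respect to $p$, we compute
\[
\partial_t\omega+\Delta(\gamma p\omega)-2\nabla\cdot(\omega\nabla p)=(\gamma-2)\,\omega\Delta p+E_\delta,
\]
where
\[
E_\delta=\gamma p\omega'\,(w+\Delta p)+\big((2\gamma-1)\omega'+\gamma p\omega''\big)|\nabla p|^2 .
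\]
By \eqref{eq:onV}, we have $V|E_\delta|\le Cp(1+w^2)\one_{\{\delta\le p\le2\delta\}}$. Furthermore, on $\{V>0\}$,
\[
(\gamma-2)\Delta p-\gamma|w|=(2-2\gamma)|w|-(\gamma-2)\Gb\le C .
\]
Therefore
\[
\ddt\int V\omega\dd x\le C\int V\omega\dd x+C\int_{\{\delta\le p\le2\delta\}}p\,(1+w^2)\dd x .
\]
The time integral of the last term vanishes as $\delta\to0$, by \eqref{eq:pw2}. Gronwall's lemma gives
\[
\int V(t)\dd x\le e^{C(t-s)}\int V(s)\dd x .
\]
As $\varepsilon\to0$ we have $\phi(s)\to\infty$, so the right-hand side tends to zero by dominated convergence. Thus $Z\ge-\psi(t-s)$ in $\cO\cap\{t>s\}$, and we let $s\to0$.

Finally, $(p-\delta)_+$ satisfies the same inequality on all of $(0,\infty)\times\R^d$. Letting $\delta\to0$ gives the distributional statement.
\end{proof}

\begin{remark}[Transitions between Species]
Suppose that the reaction terms are $\sum_jn^{(j)}G^{(ij)}(p)$ with $G^{(ij)}\in C^1$, as in \cite{GPS19}, and that the sums $G^{(j)}=\sum_iG^{(ij)}$ satisfy \eqref{eq:G}. The only change is that $\Var$ is replaced by a function bounded below by some $-C_0$, independently of $k$. The same proof, with $V=(Z+\phi+C_0/\alpha)_-$, gives $Z\ge-\psi-C_0/\alpha$. No compatibility condition between the growth rates is needed.
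\end{remark}

\section{The Estimate for Brinkman's Law}\label{sec:Brinkman}

Let $\nu>0$. Then $\nabla W$ is bounded and log-Lipschitz in $x$, and $\Delta W$ is bounded. The field $-\nabla W$ therefore generates a unique flow, whose Jacobian $J$ solves $\dot J=-J\Delta W$. By \cite{DL89}, along almost every trajectory,
\begin{equation}\label{eq:Lagr}
\ddt n\ui=n\ui\big(\Delta W+G\ui(p)\big).
\end{equation}
Combining \eqref{eq:Bochner} with $\nu\Delta W=W-p$, we obtain the distributional identity
\begin{equation}\label{eq:BZ}
(1-\nu\Delta)Z=D_tp+\tfrac12|\nabla W|^2+\nu|D^2W|^2 .
\end{equation}

We begin with the case $k=\infty$. Let $H(r,W)$ be the unique solution $p$ of
\[
p-\nu\sum_ir\ui G\ui(p)=W .
\]
For $W\in[0,P_1]$, the function $H$ is of class $C^1$, takes values in $(0,P_1]$, and satisfies
\begin{equation}\label{eq:H}
\theta_0:=\frac1{1+\nu\Lambda}\le\partial_WH\le\theta_1:=\frac1{1+\nu\alpha}<1,\qquad
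\partial_{r\ui}H=\nu\,G\ui(H)\,\partial_WH .
\end{equation}
Consider a trajectory on which $n>0$. By \eqref{eq:compl} and \eqref{eq:Lagr}, $\dot n$ vanishes when $p>0$ and is strictly positive when $p=0$. Hence $n$ increases until it reaches $1$, at some time $t_*$, and then remains equal to $1$. We conclude that
\begin{equation}\label{eq:switch}
p=0\quad\text{for }t<t_*,\qquad p=H(r,W)\quad\text{for a.e. }t>t_* .
\end{equation}
On trajectories where $n=0$, we have $p=0$ at almost all times.

\begin{lemma}[A First Lower Bound]\label{lem:first}
If $k=\infty$, then $\partial_tW\ge-C$.
\end{lemma}

\begin{proof}
Take almost any $s<t\le s+1$. Let $X$ be the flow from time $s$ to time $t$, and set $m=\|(W(s)-W(t))_+\|_\infty$. The fractions are Lipschitz along trajectories and $W$ is Lipschitz in $x$. Hence \eqref{eq:H} and \eqref{eq:switch} give
\[
p(t,X(y))\ge p(s,y)-\theta_1m-C(t-s)\qquad\text{for a.e. }y .
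\]
We have $|J-1|\le C(t-s)$. Since $\nabla K\in L^1$, we also have $\int|K(x-X(y))-K(x-y)|\dd y\le C(t-s)$. Thus
\[
W(t,x)=\int K(x-X(y))\,p(t,X(y))\,J\dd y\ge W(s,x)-\theta_1m-C(t-s).
\]
It follows that $(1-\theta_1)m\le C(t-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Brinkman}(i)]
Suppose that $Z\ge-m$ for some constant $m\ge0$. By Lemma~\ref{lem:first}, this is true for large $m$. By \eqref{eq:curve}, along each trajectory $W$ has bounded variation and
\[
\ddt W\ge-m-\tfrac12|\nabla W|^2 .
\]
We apply the chain rule to \eqref{eq:switch}, using \eqref{eq:H} and $\sum_iG\ui\dot r\ui=\Var$. The jump of $p$ at $t_*$ is upward, and the singular part of $\frac{\mathrm d}{\mathrm dt}W$ is non-negative. Consequently,
\[
\ddt p\ge-\theta_1\big(m+\tfrac12|\nabla W|^2\big)+\theta_0\nu\Var\one_{\{p>0\}}
\]
along almost every trajectory. Let $\varphi\ge0$ be a test function. Multiplying by $\varphi J$ and integrating over the trajectories shows that the distribution $D_tp$ has the same lower bound. Then \eqref{eq:BZ} yields
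\begin{equation}\label{eq:improved}
(1-\nu\Delta)Z\ge-\theta_1m+\frac{1-\theta_1}2|\nabla W|^2+\nu|D^2W|^2+\theta_0\nu\Var\one_{\{p>0\}} .
\end{equation}
After mollification in time $Z$ is bounded, so the maximum principle gives $Z\ge-\theta_1m$. Iterating, we obtain $Z\ge0$. In particular, \eqref{eq:improved} holds with $m=0$.
\end{proof}

For finite $k$ we use a property of the one-dimensional kernel, namely $|K'|=K/\sqrt\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:Brinkman}(ii)]
For fixed $k$ and $\nu$, the function $\dot p=\gamma pw$ is bounded. Since $\partial_tp=\partial_x(p\,\partial_xW)-p\,\partial_x^2W+\dot p$, both $W$ and $\partial_xW$ are Lipschitz in $(t,x)$. Therefore
\[
\Xi:=\dot p+\tfrac12|\partial_xW|^2
\]
is bounded, and it is Lipschitz along almost every trajectory. By \eqref{eq:BZ},
\begin{equation}\label{eq:ZK}
Z=K\star\big(\Xi+\nu|\partial_x^2W|^2\big).
\end{equation}
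Differentiating $\nu w=W-p+\nu\Gb$ gives $\nu D_tw=Z-\Xi+\nu(\Var+\Gb_p\,\dot p)$, and we also have $D_t\partial_xW=\partial_xZ$. Hence, wherever $p>0$,
\begin{equation}\label{eq:Xi}
D_t\Xi=\frac{\gamma p}\nu(Z-\Xi)+\partial_xW\,\partial_xZ+\frac{\dot p^2}p+\gamma p\,(\Var+\Gb_p\,\dot p).
\end{equation}

Let $\phi(t)=\psi(t+\varepsilon)$, with $\varepsilon$ so small that $\phi(0)\ge\|\Xi\|_\infty$. Put $e(t)=\|(\Xi+\phi)_-(t)\|_\infty$ and $m=\phi+e$. By \eqref{eq:ZK}, $Z+m$ is the convolution of $K$ with a non-negative function, and so is $W$. Thus
\[
|\partial_xW\,\partial_xZ|\le\frac W\nu\,(Z+m).
\]
Consider a point where $\Xi<-\phi$. There $\dot p<-\phi$, so $p>0$ and $w<0$. Since $\Gb\ge-\Lambda p$, this implies
\[
W<p-\nu\Gb\le(1+\nu\Lambda)p\le\gamma p .
\]
The first two terms on the right of \eqref{eq:Xi} are therefore bounded below by $-\gamma p(\Xi+m)/\nu\ge-Ce$. The remaining terms are at least $\phi^2/p+\alpha\gamma p\phi\ge-\phi'$.

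We have shown that $D_t(\Xi+\phi)\ge-Ce$ wherever $\Xi+\phi<0$. Integrating along trajectories gives $e(t)\le C\int_0^te$, so $e=0$. By \eqref{eq:ZK}, $Z\ge-\phi\ge-\psi$.
\end{proof}

\section{Incompressible Limit and Regularity of the Free Boundary}\label{sec:HS}

This section proves Theorem~\ref{thm:HS}. We index the solutions by $k$, and constants are now independent of $k$.

\begin{proof}[Proof of Theorem~\ref{thm:HS}(i)]
Extract a subsequence along which $p_k$ converges on a countable dense subset $\mathcal D$ of $(0,\infty)\times\R^d$. Let $p(t,x)$ and $\bar p(t,x)$ be the lower and upper limits of $p_k(t',x')$ as $k\to\infty$ and $(t',x')\to(t,x)$. Then $p$ is lower semicontinuous.

Let $s<t$. Apply \eqref{eq:Harnack} twice, through a point of $\mathcal D$, and pass to the limit in $k$. Letting this point tend to the midpoint of $(s,y)$ and $(t,x)$, we obtain
\begin{equation}\label{eq:Harnacklimit}
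p(t,x)\ge\bar p(s,y)-\frac{|x-y|^2}{2(t-s)} .
\end{equation}
For fixed $x$, the open intervals $(p(t,x),\bar p(t,x))$, $t>0$, are therefore pairwise disjoint. At most countably many of them are non-empty.
\end{proof}

Monotonicity and lower semicontinuity give $\{p>0\}=\{t>T\}$. Following \cite{MPQ17}, we introduce
\[
u_k(t,x)=\int_0^te^{-Ms}n_k^k(s,x)\dd s,\qquad u(t,x)=\int_0^te^{-Ms}p(s,x)\dd s ,
\]
so that $\{u>0\}=\{t>T\}$ as well. The equation for the total population gives
\begin{equation}\label{eq:uk}
\Delta u_k(t)=e^{-Mt}n_k(t)-n_k(0)+\int_0^te^{-Ms}(M-\Gb_k)\,n_k\dd s .
\end{equation}
The right-hand side is bounded. Together with (i), this shows that $u_k\to u$ locally uniformly.

\begin{lemma}[Obstacle Problem]\label{lem:obstacle}
For $0<t\le t_1$ we have, in $\R^d\setminus\cK$,
\[
\one_{\{T<t\}}\le e^{Mt}\Delta u(t)\le\big(1+C(t_1)(t-T)\big)\one_{\{T<t\}} .
\]
\end{lemma}

\begin{proof}
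Let $n$ and $\mu$ be weak-$*$ limits of $n_k$ and $(M-\Gb_k)n_k$, so that $0\le\mu\le2Mn$. Outside $\cK$ and for almost every $t$,
\[
\Delta u(t)=e^{-Mt}n(t)+\int_0^te^{-Ms}\mu\dd s .
\]
On $\{p>0\}$ we have $n=1$, by \eqref{eq:law} and (i). On $\{u(t)=0\}$ we have $\Delta u(t)=0$ almost everywhere, which forces $n(t)=0$. Hence $n=\one_{\{t>T\}}$ outside $\cK$. The claim follows for almost every $t$, and for every $t$ by left-continuity.
\end{proof}

The idea of deriving H\"older continuity of the arrival time from a one-sided bound on the pressure is due to \cite{CF80}; see also \cite{CJK23}. Here \eqref{eq:Harnacklimit} makes the argument very short.

\begin{lemma}[H\"older Continuity]\label{lem:Holder}
The function $\min(T,t_1)$ is locally H\"older continuous on $\R^d\setminus\cK$.
\end{lemma}

\begin{proof}
Let $\overline B_r(x_0)\cap\cK=\emptyset$ and $t_0=\min(T(x_0),t_1)$, and set
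\[
\tau(r)=t_0-\inf_{B_r(x_0)}\min(T,t_1)\in[0,t_1].
\]
Suppose that $\tau(r/2)>0$, and take $t\in(t_0-\tau(r/2),t_0)$. Then $u(t,y)>0$ for some $y\in B_{r/2}(x_0)$. By Lemma~\ref{lem:obstacle}, $\Delta u(t)\ge e^{-Mt_1}$ wherever $u(t)>0$. The maximum principle in $B_{r/2}(y)\cap\{u(t)>0\}$ gives
\[
\sup_{B_r(x_0)}u(t)\ge e^{-Mt_1}\frac{r^2}{8d}.
\]
On the other hand, $p(t_0,x_0)=0$. By \eqref{eq:Harnacklimit}, $p(s,\cdot)\le r^2/(2(t_0-s))$ in $B_r(x_0)$ for $s<t_0$. Moreover, $p(s,\cdot)$ vanishes in this ball for $s\le t_0-\tau(r)$. Hence
\[
\sup_{B_r(x_0)}u(t)\le\frac{r^2}2\log\frac{\tau(r)}{t_0-t}.
\]
Comparing the two bounds and letting $t\downarrow t_0-\tau(r/2)$, we find
\[
\tau(r/2)\le\exp\big(-e^{-Mt_1}/(4d)\big)\,\tau(r).
\]
Iteration gives $\tau(r)\le Cr^{\beta}$ for some $\beta>0$, locally uniformly in $x_0$. Exchanging the roles of two nearby points proves the lemma.
\end{proof}

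\begin{proof}[Proof of Theorem~\ref{thm:HS}(ii) and (iii)]
Let $x_k\to x_0\notin\cK$. The definition of $p$ gives $\limsup T_k(x_k)\le T(x_0)$. For the opposite inequality, let $0<t_0<T(x_0)$. By Lemma~\ref{lem:Holder}, there is a closed ball $\overline B_\rho(x_0)$, with $\rho\le1$ and disjoint from $\cK$, on which $u(t_0)=0$. Hence $u_k\to0$ uniformly on $[0,t_0]\times\overline B_\rho(x_0)$. Set
\[
\delta(x)=\big(|x-x_0|-\tfrac\rho2\big)_+,\qquad m=\frac{2k}{k-1}\in(2,4],\qquad a^{-1/2}=12d\,(1+t_0)\,e^{Mt_0},
\]
and consider the $C^2$ barrier $b=(1+t)(a\delta^m+\varepsilon)$. For large $k$, independently of $\varepsilon>0$, we have $u_k<b$ on the parabolic boundary of the cylinder.

Suppose that $u_k$ touches $b$ for the first time at an interior point. Comparing time derivatives there gives $n_k^k>a\delta^m$. Since $m/k=m-2$ and $a\le1$, this implies $n_k>a^{1/2}\delta^{m-2}$. On the other hand, $\Delta u_k\ge e^{-Mt}n_k$ by \eqref{eq:uk}, and $n_k$ is continuous. At the touching point we therefore have
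\[
n_k\le e^{Mt_0}\Delta b\le12d\,(1+t_0)\,e^{Mt_0}a\,\delta^{m-2}=a^{1/2}\delta^{m-2},
\]
a contradiction. Letting $\varepsilon\to0$, we obtain $u_k(t_0)=0$, and thus $T_k\ge t_0$, in $B_{\rho/2}(x_0)$. This completes the proof of (ii).

For (iii), fix $t$ and set $v=e^{Mt}u(t)$. By Lemma~\ref{lem:Holder}, $T=t$ on $\partial\{v>0\}\setminus\cK$. Lemmas~\ref{lem:obstacle} and \ref{lem:Holder} then show that $v$ satisfies the assumptions of Lemma~A in the Appendix near each such point.
\end{proof}

\section{Competitive Exclusion}\label{sec:exclusion}

So far we have discarded the terms $|D^2W|^2$ and $\Var$. Keeping them produces a source term of Fisher type. Under the assumptions of Theorem~\ref{thm:exclusion}, let
\[
\zeta(s)=\kappa\,(s-P_2)_+^2\,(P_1-s)^2,\qquad s\in[0,P_1].
\]

\begin{lemma}[Reinforced Estimate]\label{lem:zeta}
There is $\kappa>0$, depending only on $d$, $\nu$ and the functions $G\ui$, such that
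\[
\partial_tW\ge\tfrac12|\nabla W|^2+\zeta(W)-\psi(t-1)\qquad\text{for }t>1 .
\]
\end{lemma}

\begin{proof}
Let $D(s)=\min_i|s-P_i|$. On $[0,P_1]$ we have
\begin{equation}\label{eq:zeta}
\zeta\le C\kappa D^2,\qquad|\zeta'|\le C\kappa D,\qquad|\zeta''|\le C\kappa .
\end{equation}
Furthermore, wherever $n>0$,
\begin{equation}\label{eq:E}
E:=\Gb^2+\Var=\sum_ir\ui G\ui(p)^2\ge\alpha^2D(p)^2 .
\end{equation}

\emph{Darcy's law.} Fix $s>0$, and for $t\ge s$ set
\[
\chi(t)=\min(t-s,1),\qquad U=Z-\chi\,\zeta(p)+\psi(s).
\]
By Theorem~\ref{thm:Darcy}, $U\ge0$ at time $s$, and also wherever $0<p\le P_2$. At a point where $U<0$ we thus have $\gamma p\ge P_2$ and $\dot p\le\zeta-\frac12|\nabla p|^2$. We also have
\[
|D^2p|^2+\frac{\dot p^2}{\gamma p^2}\ge\frac{(w-\Gb)^2}d+w^2\ge\frac{\Gb^2}{d+1}.
\]
Hence \eqref{eq:LZ} gives, at such a point,
\[
\cL Z\ge\gamma p\,\Big(\frac E{d+1}+\frac\alpha2|\nabla p|^2-\Lambda\zeta\Big).
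\]
Since $\cL p=\gamma p\,\Gb-|\nabla p|^2$, the bounds \eqref{eq:zeta} and \eqref{eq:E} give
\[
\cL\big(\chi\,\zeta(p)\big)\le C\kappa\,\gamma p\,\big(E+|\nabla p|^2\big).
\]
For small $\kappa$, independent of $k$, it follows that $\cL U\ge0$ on $\{U<0\}$. On bounded time intervals, $U_-$ is then a subsolution with compact support in $\cO$ that vanishes at time $s$. So $U_-=0$. Taking $s=t-1$ gives the claim in $\cO$, and it extends to the whole space by truncation, as before.

\emph{Brinkman's law.} Let $E'=|\Delta W|^2+\Var\one_{\{p>0\}}$. By \eqref{eq:improved} with $m=0$,
\[
(1-\nu\Delta)Z\ge c_1\big(|\nabla W|^2+E'\big)
\]
for some $c_1>0$. We claim that $D(W)^2\le CE'$ wherever $W>P_2$. If $p=0$, this follows from $\Delta W=W/\nu$. If $p>0$, then $E'=E$, and it follows from \eqref{eq:E} and $|W-p|=\nu|\Delta W|$. By \eqref{eq:zeta},
\[
(1-\nu\Delta)\zeta(W)=\zeta-\nu\zeta'\Delta W-\nu\zeta''|\nabla W|^2\le C\kappa\big(|\nabla W|^2+E'\big).
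\]
For small $\kappa$, the maximum principle gives $Z\ge\zeta(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exclusion}]
Let $\sigma=(P_1+P_2)/2$ and $c=\frac13\sqrt{\zeta(\sigma)}$.

\emph{Step 1: $\sup_xW(t,x)>\sigma$ for arbitrarily large $t$.} The total mass is at most $C(1+t)^d$. For $\nu>0$ this holds because the velocity is bounded. For $\nu=0$, testing the equation for $n$ with $e^{\sqrt{1+|x|^2}}$ and using $n^k\le P_1n$ shows that this moment grows at most exponentially. The mass outside a ball of radius $Ct$ is therefore bounded, and the same conclusion follows.

Suppose that $W\le\sigma$ for all large times. Then $p\le P_1-\delta$ for some $\delta>0$; for $\nu>0$ we use \eqref{eq:switch} and the fact that $H(r,\sigma)<P_1$ for all $r$. The mass of the first species then grows at least like $e^{\alpha\delta t}$, a contradiction.

\emph{Step 2: convergence of $W$.} Choose $(t_0,x_0)$ such that $t_0>1$, $W(t_0,x_0)>\sigma$ and $\psi(t_0-1)<\zeta(\sigma)/2$. Consider a line issued from this point with speed at most $3c$. By Lemma~\ref{lem:zeta} and \eqref{eq:curve}, along it
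\[
\ddt W\ge\zeta(W)-\psi(t_0-1)-\tfrac12\zeta(\sigma).
\]
The right-hand side is positive at $W=\sigma$. Hence $W\ge\sigma$ in the cone $|x-x_0|\le3c(t-t_0)$.

For large $t$, this cone contains the cylinder $[2t/3,t]\times B_{ct+2}$. In this cylinder, $W\ge\sigma$ and $\partial_tW\ge\zeta(W)-o(1)$. Since $\zeta>0$ on $[\sigma,P_1)$, we conclude that $W\to P_1$ uniformly on $[5t/6,t]\times B_{ct+2}$.

\emph{Step 3: decay of the other species.} Fix $\tau>0$ and $|y|\le ct$, and let $Q=(t-\tau,t)\times B_2(y)$. Integrating the inequality $Z\ge-\psi$ over $Q$ and using Step 2, we find $\int_Q|\nabla W|^2\to0$. We also have $\int_Q(P_1-p)\to0$; for $\nu>0$ this is because $P_1-W=K\star(P_1-p)$ and $P_1-p\geq0$. Both limits are uniform in $y$. For $j\ge2$,
\[
G^{(j)}(p)\le-\alpha(P_1-P_2)+\Lambda(P_1-p).
\]
Testing the equation for $n^{(j)}$ with a cut-off function between $B_1(y)$ and $B_2(y)$, we obtain
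\[
\int_{B_1(y)}n^{(j)}(t)\dd x\le Ce^{-\alpha(P_1-P_2)\tau}+o(1).
\]
It remains to let $t\to\infty$ and then $\tau\to\infty$.
\end{proof}

\section{Conclusions}

The Aronson--B\'enilan estimate survives the passage from one species to many, at the price of a factor $\frac12$ in front of the gradient term. The resulting bound holds for discontinuous compositions and does not deteriorate in the incompressible limit. It gives access to the free boundary and to the long-time behaviour of systems that have no comparison principle.

One case is not covered, namely $d\ge2$ with $k$ finite and $\nu>0$. The identities \eqref{eq:BZ} and \eqref{eq:Xi} have the same form there, but the inequality $|\nabla K|\le CK$ fails near the origin. We also do not know whether the factor $\frac12$ is optimal, and the speed in Theorem~\ref{thm:exclusion} is not claimed to be sharp. Finally, our estimate does not settle the uniqueness of solutions for Darcy's law.

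\section*{Appendix}

We recall two classical facts about non-negative solutions of $\Delta U=\one_{\{U>0\}}$, see \cite{Caf98,PSU12}. For a unit vector $e$, write $h_e(x)=\frac12(x\cdot e)_+^2$.
\begin{enumerate}[(a)]
\item Let $U$ be a global solution of quadratic growth with $0\in\partial\{U>0\}$. Either $|\{U=0\}|=0$, or $U(\rho x)/\rho^2$ converges to some $h_e$ as $\rho\to0$.
\item There is $\varepsilon_0>0$ with the following property. If $|U-h_e|\le\varepsilon_0$ in $B_1$, then $\partial\{U>0\}\cap B_{1/2}$ is a smooth graph. For each of its points $y\in B_{1/4}$, with inner normal $e_y$, we have $|U(x)-h_{e_y}(x-y)|\le C|x-y|^3$ in $B_{1/2}$.
\end{enumerate}
The next lemma is a standard perturbation of these facts, in the spirit of \cite{Bla01}. We include the argument because our right-hand side is H\"older continuous only at points of the free boundary.

\begin{lemmaA}
Let $v\ge0$ solve $\Delta v=f\one_{\{v>0\}}$ in an open set. Suppose that, for some $\beta\in(0,1]$,
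\[
1\le f(x)\le1+C|x-z|^\beta\qquad\text{for all }z\in\partial\{v>0\}\text{ and a.e. }x\in\{v>0\}.
\]
Then at each $z\in\partial\{v>0\}$, either $\{v=0\}$ has density zero, or $\partial\{v>0\}$ is locally a $C^{1,\beta'}$ hypersurface for some $\beta'>0$.
\end{lemmaA}

\begin{proof}
Set $v_r(x)=v(z+rx)/r^2$ and $\varepsilon(r)=\min_e\|v_r-h_e\|_{L^\infty(B_1)}$. By the usual quadratic growth and non-degeneracy estimates, the limits of $v_r$ as $r\to0$ are global solutions as in (a). If $\liminf\varepsilon(r)>0$, all of them are positive almost everywhere, and $\{v=0\}$ has density zero at $z$.

Otherwise, suppose that $r$ is small and $\varepsilon(r)\le\varepsilon_0/2$. Let $U$ solve $\Delta U=\one_{\{U>0\}}$ in $B_1$ with boundary values $v_r$. By comparison, $v_r\le U\le v_r+Cr^\beta$. Hence (b) applies to $U$, and $\partial\{U>0\}$ contains a point $y$ with $|y|\le Cr^{\beta/2}$. Expanding $U$ around $y$ gives
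\[
\varepsilon(\rho r)\le C\big(\rho+r^{\beta/2}\rho^{-1}+r^\beta\rho^{-2}\big)\le C\rho
\qquad\text{for }r^{\beta/4}\le\rho\le\tfrac12 .
\]
Iterating along $r_{j+1}=r_j^{1+\beta/10}$ yields $\varepsilon(r)\le Cr^{\beta/13}$ for all small $r$. If we start from a scale at which $\varepsilon(r)\le\varepsilon_0/4$, the same bound holds uniformly at all nearby points of the free boundary. Together with non-degeneracy, this uniform decay implies that the free boundary is a $C^{1,\beta'}$ graph near $z$.
\end{proof}

\end{document}
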